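\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Oh}{\widehat{\Omega}_k}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{A Short Proof of the Reconstruction Threshold\\ for Random Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Montanari, Restrepo and Tetali located the reconstruction threshold for a large
family of random constraint satisfaction problems with Boolean clauses of arity
$k$. It is asymptotic to $\Omega_k(\log k)/k$, where $1/\Omega_k$ is the
probability that a given variable of a satisfied clause is pivotal. We give a
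short, self-contained proof. On trees, a change of measure reduces
non-reconstruction to a single scalar inequality, and one of the two original
Fourier hypotheses becomes unnecessary. The passage to random instances uses
elementary moment bounds, with no sharp threshold theorem, planted model or
small subgraph conditioning. The bounds on the satisfiability and clustering
thresholds of the same family follow along the way.
\end{abstract}

\section{Introduction}

Choose a uniformly random solution of a random constraint satisfaction problem
(CSP), and reveal all the variables far from a given one. The
\emph{reconstruction problem} asks whether the revealed values carry
non-vanishing information about that variable. Statistical physics predicts that
they start to do so at the density where the solutions split into exponentially
many \emph{clusters} \cite{KMRSZ}.

Montanari, Restrepo and Tetali \cite{MRT} determined the reconstruction threshold
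to leading order for a general family of binary $k$-CSPs, and showed that
clustering occurs beyond the same density. The family contains hypergraph
2-coloring, Not-All-Equal SAT and XOR-SAT of even arity. This paper gives a
simpler proof of their reconstruction theorem, under fewer assumptions. No result
of \cite{MRT}, or of the other papers discussed below, is used without proof.

\subsection{Related work}

Our comparisons refer to the arXiv version of \cite{MRT}. Its argument has two
parts. The first analyzes a distributional recursion on a Galton--Watson tree.
A clean bound on one step of the recursion is obtained there only for
non-negative biases, which covers the first generation. Later generations carry
a remainder, controlled through a hypothesis on the $\ell_1$ norm of the Fourier
transform. We instead contract the $\chi^2$-information directly. This method
goes back to \cite{EKPS,BCMR}, and was developed for hypertrees by Gu and
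Polyanskiy \cite{GP} and Gu \cite{Gu}. We retain three short steps from
\cite{MRT}: the recursion for forced variables, the bound at the first
generation, and the product formula that combines the clauses at the root.

The second part moves from trees to random instances by a theorem of
Gerschenfeld and Montanari \cite{GM}, which requires two random solutions to be
nearly orthogonal. In \cite{MRT} this is verified for graph colorings, using a
lower bound on the number of solutions from \cite{AC}, and the binary case is
left as analogous. The journal version compares the binary ensembles with their
planted versions; see the account in \cite[Section 3]{MR}. Coja-Oghlan,
Kapetanopoulos and M\"uller \cite{CKM} later equated the graph and tree
thresholds as part of a general theory of the replica symmetric phase. Their
hypotheses differ: for instance, all clauses must have the same mean.

To bound the number of solutions we start from a second moment estimate, as in
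\cite{AM,MRT}, and then add the clauses one at a time. The latter idea is taken
from the work of Perkins and Xu \cite{PX} on the symmetric perceptron. Proving
clustering by excluding a range of distances is due to \cite{MMZ,AR,AC}. The link
between dynamical bottlenecks and point-to-set correlations, which underlies the
end of Section~\ref{sec:gap}, appears in \cite{MS}.

\subsection{Summary of contributions}

\textbf{(a)} We show that the clean one-step bound of \cite{MRT} holds at every
generation. The reason is that feasibility keeps the denominator in Bayes'
formula at least $1/2$. The remainder term and the $\ell_1$ hypothesis both
disappear.

\textbf{(b)} We give a complete transfer from trees to graphs. The lower bound on
the number of solutions comes from following its reciprocal as clauses are added.

\textbf{(c)} A single first moment bound gives the clustering theorem, and also
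gives reconstruction at the satisfiable densities beyond the reach of the second
moment.

\medskip
The theorem on graph $q$-colorings in \cite{MRT} is a separate result and is not
treated here. Sections~\ref{sec:def} and~\ref{sec:main} contain definitions and
statements. Section~\ref{sec:tree} treats trees, Section~\ref{sec:graph} the
transfer to graphs, and Section~\ref{sec:gap} clustering and high densities.
Appendix~\ref{sec:Z} proves the estimates on the number of solutions.

\section{Definitions}\label{sec:def}

\emph{The ensemble.} Let $p$ be a distribution on functions
$\varphi:\{\pm1\}^k\to\{0,1\}$, not concentrated on the constant $1$. An instance
of $\mathrm{CSP}(n,\alpha,p)$ has $n$ variables and $m$ independent clauses, where
$m/n\to\alpha>0$. Clause $a$ applies a function $\varphi_a\sim p$ to $k$
independent uniformly chosen variables, and is satisfied if the result is $1$.
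Let $Z$ be the number of solutions and $\mu$ the uniform measure on them. We write
$\av{\cdot}$ for the average over independent samples from $\mu$, and set it to
zero if $Z=0$. Unless stated otherwise, $o(\cdot)$, $O(\cdot)$ and ``with high
probability'' (w.h.p.) refer to $n\to\infty$ with $k,p,\alpha$ fixed.

\medskip
\emph{Reconstruction and clusters.} The distance between two variables is the
number of clauses on a shortest path joining them in the factor graph. Let
$\mu_{1,\sim\ell}$ be the joint law of $x_1$ and the variables at distance at least
$\ell$ from it, and put
\[
R_{n,\ell}=\E\,\|\mu_{1,\sim\ell}-\mu_1\mu_{\sim\ell}\|_{\rm TV},
\]
where unsatisfiable instances contribute zero. Reconstruction is
\emph{unsolvable} if $\lim_\ell\limsup_nR_{n,\ell}=0$, and \emph{solvable}
otherwise. A \emph{$d$-cluster} is a connected component of the graph that joins
two solutions when their Hamming distance is at most $d$.

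\medskip
\emph{Assignments.} The magnetization of $x\in\{\pm1\}^n$ is
$\theta(x)=\frac1n\sum_ix_i$, and $B_\eta=\{x:|\theta(x)|\le\eta\}$. The overlap of
$x$ and $x'$ is $q=\frac1n\sum_ix_ix_i'$. We write
$H(t)=-t\log t-(1-t)\log(1-t)$.

\medskip
\emph{Analysis of clauses.} Let $v_\theta$ be the law of independent signs of mean
$\theta$, and let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(v_0)$. We identify a
function on the cube with its multilinear extension
$f(y)=\sum_Qf_Q\prod_{i\in Q}y_i$. The noise operator $\T_\theta$ multiplies $f_Q$
by $\theta^{|Q|}$, and $f^{(i)}=\frac12(f|_{y_i=1}-f|_{y_i=-1})$. Coordinate $i$ is
\emph{pivotal} at $y$ if flipping it changes $\varphi(y)$. Finally,
\[
\rho_\theta=\rho_\theta(\varphi)=v_\theta(\varphi=0),\qquad
\rho=\rho_0=1-\|\varphi\|^2 .
\]

\section{Main results}\label{sec:main}

\subsection{Binary $k$-CSP ensembles}

We impose the following conditions from \cite{MRT}. In conditions 2, 3 and 5,
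$\varphi$ ranges over the support of $p$.

\begin{enumerate}
\item \emph{Permutation symmetry.} Permuting the arguments preserves $p$.
\item \emph{Balance.} $\varphi(-y)=\varphi(y)$. Thus $\varphi_Q=0$ for odd $|Q|$.
\item \emph{Feasibility.} Any values of $k-1$ arguments extend to a satisfying
assignment of $\varphi$.
\item \emph{Dominance of balanced assignments.}
$\E_\varphi\log(1-\rho_\theta)\le\E_\varphi\log(1-\rho)$ for $|\theta|\le1$.
\item \emph{Fourier decay.} For a constant $C>0$ independent of $k$, all $i$ and all
$\theta\in[0,1]$,
\[
\|\T_\theta\varphi^{(i)}\|^2\le e^{-Ck(1-\theta)}\|\varphi^{(i)}\|^2 .
\]
\end{enumerate}
The remaining hypothesis of \cite{MRT}, that $\sum_Q|\varphi_Q^{(i)}|$ is
polynomially bounded in $k$, is not needed.

We record two consequences. By feasibility, every coordinate is pivotal at every
zero of $\varphi$. Conditioning on the coordinates other than $i$ gives
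\begin{equation}\label{eq:piv}
\rho_\theta\le\frac{1+|\theta|}{2}\,v_\theta(i\text{ is pivotal}),
\end{equation}
with equality at $\theta=0$. In particular $\rho\le1/2$ and
$\|\varphi^{(i)}\|^2=\rho/2$. Next, with $c=C/4$,
\begin{equation}\label{eq:decay}
(\varphi^{(i)},\T_\theta\varphi^{(i)})\le\rho\,\theta\,e^{-ck(1-\theta)},
\qquad 0\le\theta\le1 .
\end{equation}
Indeed, the left side $D(\theta)=\|\T_{\sqrt\theta}\,\varphi^{(i)}\|^2$ is a
polynomial with non-negative coefficients and, by balance, no constant term.
Hence $D(\theta)\le2\theta D(\theta')$ for $\theta'=(1+\theta)/2$. Now apply
condition~5, noting that $1-\sqrt{\theta'}\ge(1-\theta)/4$.

\medskip
\noindent\textbf{Results.} The two parameters of \cite{MRT} are
\[
\frac1{\Omega_k}=\E_\varphi\frac{2\|\varphi^{(1)}\|^2}{\|\varphi\|^2}
=\E_\varphi\frac{\rho}{1-\rho},\qquad
\frac1{\Oh}=-\E_\varphi\log(1-\rho),
\]
and they satisfy $\Omega_k\le\Oh$. Throughout we abbreviate
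\[
\lambda=k\alpha/\Omega_k,\qquad \Sigma=\log2-\alpha/\Oh .
\]
``Large $k$'' means larger than a constant depending only on $C$ and, where it
appears, on $\varepsilon$.

\begin{proposition}\label{prop:sat}
Fix $\varepsilon>0$ and let $k$ be large. An instance is w.h.p.\ satisfiable if
$\alpha\le(\log2-\varepsilon)\Oh$, and w.h.p.\ unsatisfiable if $\alpha>\Oh\log2$.
\end{proposition}

\begin{theorem}\label{thm:clust}
Fix $\varepsilon>0$ and let $k$ be large. If
\[
\frac{\Omega_k}{k}(\log k+2\log\log k)\le\alpha\le(\log2-\varepsilon)\Oh,
\]
then w.h.p.\ there are exponentially many $d$-clusters for every
$d\le n/(k\log k)$.
\end{theorem}

The main theorem is the following.

\begin{theorem}\label{thm:main}
For large $k$ there is a threshold $\alpha_{\rm r}(k)$ satisfying
\begin{equation}\label{eq:window}
\frac{\Omega_k}{k}(\log k-\log\log k)\le\alpha_{\rm r}(k)\le
\frac{\Omega_k}{k}(\log k+\log\log k+2)
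\end{equation}
with the following properties. If $\alpha<\alpha_{\rm r}(k)$, reconstruction for
$\mathrm{CSP}(n,\alpha,p)$ is unsolvable. If $\alpha>\alpha_{\rm r}(k)$, there is
$b>0$ such that
\[
R_{n,\ell}\ge b\,\Prob(Z>0)-o(1)\qquad\text{for every fixed }\ell .
\]
Thus reconstruction is solvable, unless the instance w.h.p.\ has no solution.
\end{theorem}

\noindent\textbf{Examples.} Hypergraph 2-coloring and Not-All-Equal SAT have
$\rho=2^{1-k}$, so $\alpha_{\rm r}(k)\sim2^{k-1}(\log k)/k$. XOR-SAT of even arity has
$\rho=1/2$, so $\alpha_{\rm r}(k)\sim(\log k)/k$.

\subsection{General strategy}

The proof of Theorem~\ref{thm:main} has three steps.

\textbf{(1)} Define $\alpha_{\rm r}(k)$ as the threshold on the tree, and locate it
by following the mean square bias of the root.

\textbf{(2)} When $\Sigma\ge\varepsilon$, show that two random solutions are nearly
orthogonal. The rest of the instance then puts a nearly uniform law on the
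boundary of a neighborhood, so the graph behaves like the tree.

\textbf{(3)} When $\Sigma$ is small, show that all clusters have small diameter. The
distant variables identify the cluster, and the cluster predicts most variables.

The first two steps already cover the densities
$\alpha\le(1-\varepsilon)\Omega_k\log2$ treated by the second moment argument of
\cite{MRT}.

\section{Tree ensembles and tree reconstruction}\label{sec:tree}

\subsection{The tree ensemble}

In $\mathrm{tCSP}(\alpha,p)$, each variable has $\mathrm{Poisson}(k\alpha)$ child
clauses, with independent functions drawn from $p$. The first argument of a clause
is its parent, and the other $k-1$ are new variables. The root receives a uniform
sign. Given the value of its parent, each clause independently gives its children
uniformly random values that satisfy it. By balance, this produces a uniform
solution of any finite number of generations.

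Whatever its value, the parent is pivotal in a clause $\varphi$ with probability
$\rho/(1-\rho)$. So each variable is pivotal in $\mathrm{Poisson}(\lambda)$ of its
child clauses.

\subsection{Reconstruction}

The \emph{depth-$\ell$ observation} consists of the first $\ell$ generations of the
tree, with their clause functions, and the values at generation $\ell$. Let the
\emph{bias} $h_\ell$ be the conditional mean of the root given this observation,
and put $s_\ell=\E h_\ell^2$. By the Markov property, $s_\ell$ is non-increasing in
$\ell$. It is non-decreasing in $\alpha$, because an observer can lower $\alpha$ by
discarding clauses independently, along with their descendants. Define
\[
\alpha_{\rm r}(k)=\sup\{\alpha:s_\ell\to0\}.
\]
Then $s_\ell\to0$ below this value, and $\inf_\ell s_\ell>0$ above it.

\begin{theorem}\label{thm:tree}
For large $k$, this threshold satisfies \eqref{eq:window}.
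\end{theorem}

\begin{proof}[Proof of the upper bound]
Call every variable $0$-forced. Call it $(\ell+1)$-forced if it is pivotal in a
child clause whose children are all $\ell$-forced. An $\ell$-forced root is
determined by the depth-$\ell$ observation, so $s_\ell$ is at least the probability
$z_\ell$ that the root is $\ell$-forced. By balance this event is independent of the
value of the root, and therefore
\[
z_0=1,\qquad z_{\ell+1}=1-\exp(-\lambda z_\ell^{k-1}).
\]
Take $\lambda=\log k+\log\log k+2$. If $z_\ell\ge1-1/(k\lambda)$, then
$\lambda z_\ell^{k-1}\ge\lambda-1$, so
$z_{\ell+1}\ge1-1/(ek\log k)\ge1-1/(k\lambda)$. Hence $\inf_\ell s_\ell>0$.
\end{proof}

The lower bound rests on one inequality.

\begin{lemma}\label{lem:rec}
For all $\ell\ge0$, \ $s_{\ell+1}\le4\lambda\,s_\ell\,e^{-ck(1-s_\ell)}$.
\end{lemma}

\begin{proof}
If $X$ is a uniform sign and $Y$ a discrete observation with bias
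$h(Y)=\E[X\mid Y]$, Bayes' formula reads
\begin{equation}\label{eq:bayes}
\Prob(Y=y\mid X)=(1+Xh(y))\,\Prob(Y=y).
\end{equation}

\emph{One clause.} Suppose the root has a single clause $\varphi$. We see the
depth-$\ell$ observations $Y_1,\dots,Y_{k-1}$ of the subtrees below it. Let
$g_j=h_\ell(Y_j)$, and let $\mathbb Q$ be the law under which the $Y_j$ come from
independent copies of $\mathrm{tCSP}(\alpha,p)$, each with a uniform root. Under
$\mathbb Q$ the $g_j$ are independent, with mean $0$ and variance $s_\ell$, so
\[
\E_{\mathbb Q}\,\varphi^{(1)}(g)^2=\sum_Q\bigl(\varphi^{(1)}_Q\bigr)^2s_\ell^{|Q|}
=(\varphi^{(1)},\T_{s_\ell}\varphi^{(1)}).
\]
By \eqref{eq:bayes}, given the root value $x$, the true law of $(Y_j)$ has
$\mathbb Q$-density
\[
\sum_{y\in\{\pm1\}^{k-1}}\frac{\varphi(x,y)}{2^{k-1}(1-\rho)}\prod_j(1+y_jg_j)
=\frac{A(g)+x\,\varphi^{(1)}(g)}{1-\rho},
\qquad A=\frac{\varphi(1,\cdot)+\varphi(-1,\cdot)}2 .
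\]
The bias of the root is thus $\hat h=\varphi^{(1)}(g)/A(g)$, and the unconditional
density is $A(g)/(1-\rho)$. Feasibility says that $A\ge1/2$ on the vertices of the
cube, hence on all of $[-1,1]^{k-1}$. Averaging over $\varphi$ and using
\eqref{eq:decay},
\[
\E\hat h^2=\E_\varphi\E_{\mathbb Q}\frac{\varphi^{(1)}(g)^2}{(1-\rho)A(g)}
\le2\,\E_\varphi\frac{(\varphi^{(1)},\T_{s_\ell}\varphi^{(1)})}{1-\rho}
\le\frac{2}{\Omega_k}\,s_\ell\,e^{-ck(1-s_\ell)} .
\]

\emph{Several clauses.} By \eqref{eq:bayes},
$\E\sqrt{1-h^2}=\sum_y\sqrt{\Prob(y\mid X=1)\Prob(y\mid X=-1)}$. This quantity is
multiplicative over observations that are independent given $X$. So, conditionally
on the root having $d$ clauses,
\[
1-\tfrac12\E h_{\ell+1}^2\ge\E\sqrt{1-h_{\ell+1}^2}
=\Bigl(\E\sqrt{1-\hat h^2}\Bigr)^d\ge1-d\,\E\hat h^2 .
\]
Averaging over $d$ gives $s_{\ell+1}\le2k\alpha\,\E\hat h^2$, as required.
\end{proof}

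\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tree}]
Take $\lambda=\log k-\log\log k$. If the root is pivotal in none of its clauses, then
$h_1=0$. Hence $1-s_\ell\ge1-s_1\ge e^{-\lambda}=(\log k)/k$ for all $\ell\ge1$.
Lemma~\ref{lem:rec} now gives $s_{\ell+1}\le4\lambda k^{-c}s_\ell\le s_\ell/2$.
\end{proof}

\section{From trees to graphs}\label{sec:graph}

Call the list $\varphi_1,\dots,\varphi_m$ \emph{typical} if each $\varphi$ occurs
between $(1-n^{-1/4})mp(\varphi)$ and $(1+n^{-1/4})mp(\varphi)$ times. This holds
w.h.p.\ by Chebyshev's inequality. Whenever we count solutions, we fix a typical
list and average only over the variables of the clauses. For any function
$r(\varphi)\in[0,1]$ we then have
\begin{equation}\label{eq:typ}
\prod_ar(\varphi_a)\le\exp\bigl\{(1-n^{-1/4})\,m\,\E_\varphi\log r(\varphi)\bigr\}.
\end{equation}
An assignment $x$ satisfies clause $a$ with probability
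$1-\rho_{\theta(x)}(\varphi_a)$. So \eqref{eq:typ}, dominance and the Chernoff bound
give, for $\eta\ge0$,
\begin{equation}\label{eq:first}
\E\,\#\{\text{solutions with }|\theta(x)|\ge\eta\}\le e^{n(\Sigma-\eta^2/2)+o(n)} .
\end{equation}
Let $S_j$ be the set of assignments satisfying the first $j$ clauses, and let
$N_j=2^n\prod_{a\le j}(1-\rho(\varphi_a))$. Note that $N_m=e^{n\Sigma+o(n)}$. The next
lemma is proved in Appendix~\ref{sec:Z}.

\begin{lemma}\label{lem:Z}
Let $\Sigma\ge\varepsilon>0$, $\gamma=\varepsilon/4$, and let $k$ be large. Uniformly
over typical lists:

\textbf{(a)} for all $\eta>0$ and $j\le m$, once $n$ is large,
\[
\E\sum_{x,x'\in S_j\cap B_\eta}e^{\gamma nq^2}\le(n+1)\,e^{2k\eta m}N_j^2 ;
\]

\textbf{(b)} w.h.p.\ $Z\ge N_m/n^2$.
\end{lemma}

\begin{theorem}\label{thm:transfer}
If $\Sigma\ge\varepsilon>0$ and $k$ is large, then $R_{n,\ell}\to\frac12\E|h_\ell|$ for
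every $\ell\ge1$.
\end{theorem}

\begin{proof}
\emph{The overlap vanishes.} Given $\delta>0$, choose $\eta>0$ with
$2k\alpha\eta<\gamma\delta^2$. By \eqref{eq:first}, the expected number of solutions
outside $B_\eta$ is exponentially smaller than $N_m$. By Lemma~\ref{lem:Z}(a), the
expected number of pairs of solutions in $B_\eta$ with $|q|>\delta$ is exponentially
smaller than $N_m^2$. Markov's inequality and Lemma~\ref{lem:Z}(b) show that
w.h.p.\ only a vanishing fraction of all pairs of solutions have $|q|>\delta$. Hence
\begin{equation}\label{eq:sph}
\Prob(Z>0)\to1,\qquad\E\av{|q|}\to0 .
\end{equation}

\emph{Removing a neighborhood.} Let $I$ be the set of variables at distance less than
$\ell$ from variable $1$, and $\partial$ the set at distance exactly $\ell$. Let $F$
consist of the clauses meeting $I$, on the variable set $I\cup\partial$. Each variable
occurs $\mathrm{Binomial}(km,1/n)$ times, and an exploration of bounded size closes a
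cycle with probability $O(1/n)$. Together with permutation symmetry, this shows that
$F$ converges in distribution to the first $\ell$ generations of
$\mathrm{tCSP}(\alpha,p)$. We may therefore condition on $F$ being a fixed finite tree
with given labels.

The other clauses then form a random instance on $[n]\setminus I$, whose density
still tends to $\alpha$. So \eqref{eq:sph} applies to its uniform measure $\mu'$. For
non-empty $S\subseteq\partial$, exchangeability of the variables of this instance gives
\[
\E\Bigl\langle\prod_{i\in S}x_i\Bigr\rangle_{\mu'}^2=\E\av{q^{|S|}}_{\mu'}+O(1/n)\to0 .
\]
Thus the law of $x_\partial$ under $\mu'$ tends to the uniform law in probability. The
law of $x_{I\cup\partial}$ under $\mu$ is proportional to
$\mathbf 1\{F\text{ is satisfied}\}\,\mu'(x_\partial)$. It therefore tends to the uniform
law on the solutions of $F$, which is the law of the tree ensemble.

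Finally, under $\mu$ the sign $x_1$ is uniform by balance, and given $x_\partial$ it is
independent of all variables outside $I$. The total variation distance in
$R_{n,\ell}$ is thus half the mean absolute bias of $x_1$ given $x_\partial$. This is a
bounded continuous function of the law of $x_{I\cup\partial}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\Sigma\ge1/25$]
Since $s_\ell\le\E|h_\ell|\le\sqrt{s_\ell}$, both assertions follow from
Theorems~\ref{thm:tree} and~\ref{thm:transfer}, with $b=\frac12\inf_\ell s_\ell$. For
large $k$, this case includes every $\alpha\le\alpha_{\rm r}(k)$, by \eqref{eq:window} and
$\Omega_k\le\Oh$.
\end{proof}

\section{Clustering and reconstruction at high density}\label{sec:gap}

Let $x,x'$ have magnetizations $\theta,\theta'\in(-1,1)$ and Hamming distance $tn<n$.
Their magnetization on the coordinates where they agree is
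$\sigma=(\theta+\theta')/(2(1-t))$. Put
\[
\kappa(x,x')=\E_\varphi\frac{\rho_\sigma}{(1+|\sigma|)\max(1-\rho_\theta,\,1-\rho_{\theta'})}.
\]

\begin{lemma}\label{lem:gap}
Fix $\kappa_0>0$. For a typical list, the expected number of pairs of solutions at
distance $tn$ with $\kappa\ge\kappa_0$ is at most
\[
\exp\bigl\{n\bigl[\Sigma+H(t)-\alpha\kappa_0\,kt(1-t)^{k-1}\bigr]+o(n)\bigr\},
\]
uniformly in $t$.
\end{lemma}

\begin{proof}
A clause $\varphi$ on random variables is satisfied by $x$ with probability
$f=1-\rho_\theta$ and by $x'$ with probability $f'=1-\rho_{\theta'}$. Let $r$ be the
probability that both satisfy it. Exactly one of them does if they differ in just one
of its $k$ positions and that position is pivotal. By \eqref{eq:piv},
\[
f+f'-2r\ge kt(1-t)^{k-1}\frac{2\rho_\sigma}{1+|\sigma|}.
\]
Also, $\log u\le u-1$ gives
\[
\log\frac rf+\log\frac r{f'}\le-\frac{f+f'-2r}{\max(f,f')}.
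\]
By dominance, $\E_\varphi\log r\le-1/\Oh-\kappa\,kt(1-t)^{k-1}$. Apply \eqref{eq:typ} and
sum over the at most $2^ne^{nH(t)}$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clust}]
Let $\tau=1/(k\log k)$, and consider pairs with $x\in B_\tau$ and $t\in[\tau,2\tau]$. Then
$|\theta|,|\theta'|,|\sigma|\le5\tau$. The corresponding product measures have density
$1+O(1/\log k)$ with respect to $v_0$, where in this proof $O(\cdot)$ hides absolute
constants. Hence $\kappa\ge(1-O(1/\log k))/\Omega_k$. Since $H(t)\le t\log(e/t)$ and
$(1-t)^{k-1}\ge1-2/\log k$, the bracket in Lemma~\ref{lem:gap} is at most
\[
\Sigma+t\bigl[\log(ek\log k)-\lambda\,(1-O(1/\log k))\bigr]\le\Sigma-\tau .
\]
Combine this with \eqref{eq:first}, Lemma~\ref{lem:Z}(b) and Markov's inequality.
W.h.p.\ at least $e^{n\Sigma-o(n)}$ solutions $x$ have no solution at a distance in
$[\tau n,2\tau n]$. For $d\le\tau n$, the $d$-cluster of such an $x$ stays within distance
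$\tau n$ of $x$, so it has at most $e^{nH(\tau)}$ elements. There are therefore at least
$e^{n(\Sigma-H(\tau))-o(n)}$ clusters, and $H(\tau)<\varepsilon\le\Sigma$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\Sigma<1/25$]
By \eqref{eq:first}, w.h.p.\ every solution lies in $B_{1/3}$. For a pair in $B_{1/3}$ with
$t\in[1/k,2/k]$ we have $|\sigma|\le1/2$. So $\rho_\sigma\le3/4$ by \eqref{eq:piv}, and
$2\rho_\sigma\ge-\log(1-\rho_\sigma)$. Dominance now gives $\kappa\ge1/(3\Oh)$. Moreover
$\alpha/\Oh>3/5$, and $kt(1-t)^{k-1}\ge1/4$ for large $k$. The bracket in
Lemma~\ref{lem:gap} is at most
\[
\tfrac1{25}+H(2/k)-\tfrac1{20}<0 .
\]
Thus w.h.p.\ no two solutions are at a distance in $[n/k,2n/k]$.

For a satisfiable instance with this property, being at distance less than $n/k$ is
an equivalence relation on solutions. Fix a representative of each class, and let
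$x^*$ be the representative of the class of $x$. Let $U$ be the set of variables $i$ with
fewer than $n/k$ variables at distance less than $\ell$ from $i$. For $i\in U$, the values
at distance at least $\ell$ from $i$ determine the class of $x$, and hence $x_i^*$. The
bias $h_{i,\ell}$ of $x_i$ given these values therefore satisfies
$\av{|h_{i,\ell}|}\ge\av{x_ix_i^*}$. Summing over $i$,
\[
\frac1n\sum_{i=1}^n\av{|h_{i,\ell}|}\ge1-\frac2k-\frac{n-|U|}{n}.
\]
Neighborhoods of fixed radius have size bounded in probability, so $\E(n-|U|)=o(n)$.
By symmetry among the variables,
$R_{n,\ell}\ge(\frac12-\frac1k)\Prob(Z>0)-o(1)$.
\end{proof}

\appendix
\section{The number of solutions}\label{sec:Z}

Here we prove Lemma~\ref{lem:Z} and Proposition~\ref{prop:sat}. For a clause $\varphi$ put
$\psi=\varphi/(1-\rho)$ and
\[
\Gamma(q)=(\psi,\T_q\psi)=1+\sum_{Q\ne\emptyset}\psi_Q^2\,q^{|Q|}.
\]
By balance, $\Gamma$ is even and $1\le\Gamma(q)\le\Gamma(1)=1/(1-\rho)$. For $q\in[0,1]$,
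\eqref{eq:decay} gives
$\Gamma'(q)=\sum_i(\psi^{(i)},\T_q\psi^{(i)})\le4k\rho\,q\,e^{-ck(1-q)}$. Integrating,
\begin{equation}\label{eq:Gamma}
\Gamma(q)\le1+2k\rho\,q^2e^{-ck(1-|q|)} .
\end{equation}
Letting $q\to0$ and using Cauchy--Schwarz, we find that
$\beta=\sum_{|Q|=2}|\psi_Q|$ satisfies
\begin{equation}\label{eq:beta}
\beta^2\le k^3e^{-ck}\rho .
\end{equation}
A subscript $a$ will refer to the clause $\varphi_a$. Since $\Sigma\ge4\gamma$, a typical
list satisfies, for large $n$,
\begin{equation}\label{eq:sum}
\sum_a\rho_a\le\sum_a\log\Gamma_a(1)\le n(\log2-2\gamma)\le n .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:Z}(a)]
Let $J(q)=\log2-H(\frac{1-q}2)$, so that $J(q)\ge q^2/2$. We claim that
\begin{equation}\label{eq:J}
\sum_{a\le m}\log\Gamma_a(q)\le n\bigl(J(q)-\gamma q^2\bigr).
\end{equation}
Choose $q_0\in(0,1)$ with $J(q_0)\ge\log2-\gamma$. For $|q|\ge q_0$ the claim follows from
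\eqref{eq:sum}. For $|q|\le q_0$, \eqref{eq:Gamma} and \eqref{eq:sum} bound the left side by
$2ke^{-ck(1-q_0)}nq^2$. For large $k$ this is at most $nq^2/4$, which suffices since
$\gamma\le1/4$.

Now let $x,x'\in B_\eta$ have magnetizations $\theta,\theta'$ and overlap $q$. At a uniform
index $i$, the pair $(x_i,x_i')$ equals $(y,y')$ with probability
$(1+\theta y+\theta'y'+qyy')/4$. Setting $\theta=\theta'=0$ changes this law by at most
$\eta/2$ in total variation. Since $0\le\psi\le2$, the probability that both assignments
satisfy clause $a$ is at most
\[
(1-\rho_a)^2\bigl(\Gamma_a(q)+2k\eta\bigr)\le(1-\rho_a)^2\,\Gamma_a(q)\,e^{2k\eta}.
\]
By \eqref{eq:J} and $\Gamma_a\ge1$,
\[
\Prob(x,x'\in S_j)\le4^{-n}N_j^2\,e^{2k\eta m}\,e^{n(J(q)-\gamma q^2)}.
\]
Each of the $n+1$ values of $q$ is attained by at most $4^ne^{-nJ(q)}$ pairs. Summing
proves (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Z}(b)]
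We restrict to $B=B_{1/n}$ and reveal the clauses in order. Put
\[
W_j=\frac{|S_j\cap B|}{N_j},\qquad
M_j=\frac1{N_j^2}\sum_{x,x'\in S_j\cap B}e^{\gamma nq^2}.
\]
Then $W_0\ge1/(n+1)$. Part (a) gives $\E M_j=O(n)$, so w.h.p.\ $M_j\le n^3$ for all
$j\le m$. Call time $j$ \emph{good} if $W_j\ge n^{-2}$ and $M_j\le n^3$.

\emph{One step.} Condition on the first $j<m$ clauses, and suppose $j$ is good. Let
$\av{\cdot}_j$ average over independent uniform elements of $S_j\cap B$. Then
$\av{e^{\gamma nq^2}}_j=M_j/W_j^2\le n^7$. With $u=9\log n/(\gamma n)$, Markov's inequality
bounds the fraction of pairs with $q^2>u$ by $n^{-2}$. Hence
\[
\av{q^2}_j\le2u,\qquad\av{q^4}_j\le2u^2 .
\]
Let $i_1,\dots,i_k$ be the variables of the next clause, and write $\psi=\psi_{j+1}$,
$\beta=\beta_{j+1}$. Then
\[
\xi:=\frac{W_{j+1}}{W_j}-1=\sum_{Q\ne\emptyset}\psi_QX_Q,\qquad
X_Q=\Bigl\langle\prod_{r\in Q}x_{i_r}\Bigr\rangle_j .
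\]
Only even $|Q|$ occur. Since the indices are independent and uniform,
\[
\E X_Q=\av{\theta(x)^{|Q|}}_j=O(n^{-2}),\qquad \E X_Q^2=\av{q^{|Q|}}_j .
\]
Split $\xi=\xi'+\xi''$ into the terms with $|Q|=2$ and those with $|Q|\ge4$. By
\eqref{eq:beta} and the triangle inequality,
\[
|\xi'|\le\beta\le\tfrac14,\qquad\E(\xi')^2\le2\beta^2u,\qquad\E(\xi'')^2=O(u^2).
\]
Call the step a \emph{drop} if $\xi<-1/2$. A drop requires $|\xi''|>1/4$, so it has
probability $O(u^2)$. Furthermore, $1-\xi+2\xi^2$ is always positive, and it is at least
$1/(1+\xi)$ when $\xi\ge-1/2$. Therefore
\begin{equation}\label{eq:step}
\E\Bigl[\frac{W_j}{W_{j+1}};\text{ no drop}\Bigr]\le1+8\beta_{j+1}^2u+O(u^2).
\end{equation}
The implied constants depend only on $k$.

\emph{Iteration.} Stop at the first time $j^*$ that is not good, or at $j^*=m$ if there is
none. The probability of a drop before stopping is $O(mu^2)=o(1)$. Apply \eqref{eq:step}
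successively to $1/W_{\min(j,j^*)}$, set to zero once a drop has occurred. By
\eqref{eq:beta} and \eqref{eq:sum},
\[
\E\Bigl[\frac1{W_{j^*}};\text{ no drop before stopping}\Bigr]
\le(n+1)\exp\bigl\{72\gamma^{-1}k^3e^{-ck}\log n+o(1)\bigr\}=O(n^{3/2})
\]
for large $k$. Markov's inequality shows that w.h.p.\ $W_{j^*}\ge n^{-2}$. Since also
$M_{j^*}\le n^3$ w.h.p., the time $j^*$ is w.h.p.\ good. In that case $j^*=m$ and
$Z\ge W_mN_m\ge N_m/n^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sat}]
If $\Sigma\ge\varepsilon$, apply Lemma~\ref{lem:Z}(b). If $\Sigma<0$, apply \eqref{eq:first}
with $\eta=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} D. Achlioptas and A. Coja-Oghlan, Algorithmic barriers from phase
transitions, \emph{Proc. FOCS} 2008, 793--802.

\bibitem{AM} D. Achlioptas and C. Moore, Random $k$-SAT: two moments suffice to cross a
sharp threshold, \emph{SIAM J. Comput.} 36 (2006).

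\bibitem{AR} D. Achlioptas and F. Ricci-Tersenghi, On the solution-space geometry of
random constraint satisfaction problems, \emph{Proc. STOC} 2006.

\bibitem{BCMR} C. Borgs, J. Chayes, E. Mossel and S. Roch, The Kesten--Stigum
reconstruction bound is tight for roughly symmetric binary channels, \emph{Proc. FOCS} 2006.

\bibitem{CKM} A. Coja-Oghlan, T. Kapetanopoulos and N. M\"uller, The replica symmetric
phase of random constraint satisfaction problems, arXiv:1802.09311.

\bibitem{EKPS} W. Evans, C. Kenyon, Y. Peres and L. Schulman, Broadcasting on trees and
the Ising model, \emph{Ann. Appl. Probab.} 10 (2000).

\bibitem{GM} A. Gerschenfeld and A. Montanari, Reconstruction for models on random
graphs, \emph{Proc. FOCS} 2007.

\bibitem{Gu} Y. Gu, Exact reconstruction thresholds on hypertrees over a symmetric binary
alphabet, arXiv:2606.21699.

\bibitem{GP} Y. Gu and Y. Polyanskiy, Weak recovery threshold for the hypergraph
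stochastic block model, arXiv:2303.14689.

\bibitem{KMRSZ} F. Krzakala, A. Montanari, F. Ricci-Tersenghi, G. Semerjian and
L. Zdeborov\'a, Gibbs states and the set of solutions of random constraint satisfaction
problems, \emph{Proc. Natl. Acad. Sci. USA} 104 (2007), 10318--10323.

\bibitem{MMZ} M. M\'ezard, T. Mora and R. Zecchina, Clustering of solutions in the random
satisfiability problem, \emph{Phys. Rev. Lett.} 94 (2005).

\bibitem{MR} M. Molloy and R. Restrepo, Frozen variables in random boolean constraint
satisfaction problems, arXiv:1209.4829.

\bibitem{MRT} A. Montanari, R. Restrepo and P. Tetali, Reconstruction and clustering in
random constraint satisfaction problems, arXiv:0904.2751; \emph{SIAM J. Discrete Math.}
25 (2011), 771--808.

\bibitem{MS} A. Montanari and G. Semerjian, Rigorous inequalities between length and time
scales in glassy systems, \emph{J. Stat. Phys.} 125 (2006).

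\bibitem{PX} W. Perkins and C. Xu, Frozen 1-RSB structure of the symmetric Ising
perceptron, arXiv:2102.05163.

\end{thebibliography}
\end{document}
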